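\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\renewcommand{\thesection}{\Roman{section}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}{Main Assumption}[section]

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hk}{\hat k}
\newcommand{\Acl}{A^{\mathrm{cl}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Infraparticle states in QED: a short proof]
{Infraparticle Scattering States in Non-Relativistic QED:
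A Short Proof of Convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Chen, Fr\"ohlich and
Pizzo on the existence of infraparticle scattering states in non-relativistic
QED. Their sum of photon clouds over momentum cells is replaced by one unitary
operator, the cloud of velocity $x/t$. This determines the limiting norm and
removes the infrared cutoff, without any analysis of scalar products between
cells. Convergence then follows from Cook's method on dyadic time intervals.
The proof covers all values of the three exponents in the construction.
\end{abstract}

\maketitle

\section{Introduction}

An electron in a scattering state is accompanied by infinitely many soft
photons, whose distribution is fixed by its asymptotic velocity. This picture
goes back to Bloch and Nordsieck \cite{BN}, and was developed by Kulish and
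Faddeev \cite{FK}. For Nelson's model, its mathematical study was begun by
Fr\"ohlich \cite{Fr73,Fr74}, and scattering states without infrared cutoff
were constructed by Pizzo \cite{Pi03,Pi05}. Using the coherent representations
identified in \cite{ChFr}, Chen, Fr\"ohlich and Pizzo \cite{CFP1} carried out
the construction in non-relativistic QED. Their main theorem states that an
explicit family of vectors $\psi_{h,\kappa}(t)$ converges, at a power rate,
to a vector of norm $\|h\|_2$.

The vector $\psi_{h,\kappa}(t)$ is a sum over a growing number of momentum
cells, each with its own photon cloud. The clouds do not conserve momentum,
so the summands are not orthogonal, and there are too many of them for the
triangle inequality to be of use. Starting from the spectral results of
\cite{CFP2}, the proof in \cite{CFP1} has four parts:
\begin{itemize}
\item[i)] decay of the scalar products between cells, obtained from an
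auxiliary differential equation and from asymptotic annihilation operators;
\item[ii)] cancellation of a non-integrable infrared tail against the
derivative of a phase;
\item[iii)] control of the refinement of the partition;
\item[iv)] a shift of the infrared cutoff in several stages.
\end{itemize}
Parts iii) and iv) each call for a further version of i) and ii).

The closest later work is that of Beaud, Dybalski and Graf \cite{BDG}. They
found a simpler approximating vector, free of cells and cutoffs, for Nelson's
model. Their proof of its convergence uses stationary phase, and relies on
analyticity of the mass shell and on bounds for second momentum derivatives
of the ground states. We know of no counterpart for QED, and of no other proof
of the theorem of \cite{CFP1}.

Here we prove that theorem, for the original vectors $\psi_{h,\kappa}(t)$,
without i)--iv). The only regularity in the momentum that we need is H\"older
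continuity of the velocity and of the dressed ground state, with any positive
exponent. Two classical facts explain the argument.

First, the velocity of a free particle can be read off from its position, as
$x/t$. A cloud whose velocity is $x/t$ acts separately at each point $x$, and
is therefore exactly unitary. We show that the whole sum over cells is close
to this single operator (Lemma \ref{lem-subst}). This is the main new step,
and it takes the place of i), iii) and iv).

Second, a cloud acts on the electron as a classical solution of the wave
equation. By Huygens' principle this solution is small inside the light cone,
except for a term of the size of the infrared cutoff $\sigma$. That term
becomes a tail only at times of order $1/\sigma$. We keep a given cutoff only
during an interval $[t,2t]$ with $\sigma t\ll1$, so ii) does not arise.

Several ingredients come from earlier work. Modifiers depending on position
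rather than momentum were used by Yafaev \cite{Ya} in long-range potential
scattering. The infrared-finite product of two Weyl operators in
\eqref{eq-T}, with its phase, appears in \cite{BDG} with $\nabla E_P$ in
place of $x/t$; see also \cite{Dy}. The convergence proof in \cite{BDG} is
likewise driven by decay inside the light cone. Our estimates
\eqref{eq-prop} and \eqref{eq-Acl-bound} are variants of estimates in
\cite{Pi05,CFP1}. In the Appendix we also prove the spectral facts that
\cite{CFP1} takes from \cite{CFP2}. That proof is a condensed form of the
iteration of \cite{Pi03,CFP2}. It uses the pull-through method of
\cite{Fr73,Fr74} and, as in \cite{AFGG}, the min-max principle for the gap.
No result of these papers is assumed.

\section{Definition of the model}

Let $\cF$ be the bosonic Fock space over $L^2(\RR^3\times\mathbb Z_2)$, with
vacuum $\Omega$ and annihilation operators $b_k$. The helicity is suppressed,
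and $\int dk$ includes the sum over it. We write $N$, $H^f$, $P^f$ for the
photon number, energy and momentum, and $\cF_\sigma\subset\cF$ for the states
without photons in $\{|k|\le\sigma\}$. With $b^*(f)=\int f(k)\,b_k^*\,dk$, set
$\phi(f)=b^*(f)+b(f)$ and $W(f)=e^{b^*(f)-b(f)}$. We use the standard rules
\begin{gather}
W(f)^*b_kW(f)=b_k+f(k),\qquad
W(f)W(f')=e^{-i\im\langle f,f'\rangle}W(f+f'),\label{eq-weyl}\\
\|\phi(f)\xi\|,\ \|(W(f)-1)\xi\|\ \le\ 2\|f\|\,\|(N+1)^{1/2}\xi\|.
\label{eq-Nbound}
\end{gather}
Fix an ultraviolet cutoff $\Lambda$ and orthonormal transverse polarization
vectors $\varepsilon_k$. For $\sigma\ge0$ and $v\in\RR^3$ with $|v|<1$, let
\begin{equation}
g^\sigma(k)=\alpha^{1/2}\,\one_{\{\sigma<|k|\le\Lambda\}}\,
\frac{\varepsilon_k}{|k|^{1/2}},\qquad
f^\sigma_v(k)=\frac{v\cdot g^\sigma(k)}{|k|-k\cdot v}.
\end{equation}

The Hilbert space is $\cH=L^2(\RR^3_x;\cF)$, and the Hamiltonian is
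$\frac12(-i\nabla_x+\phi(e^{-ik\cdot x}g^0))^2+H^f$. We conjugate all
operators by $e^{iP^f\cdot x}$, once and for all. The total momentum then
becomes $P=-i\nabla_x$, the electron momentum becomes $P-P^f$, and a physical
photon is created by $e^{ik\cdot x}b^*_k$. The Hamiltonian becomes $H=H^0$,
where
\begin{equation}\label{eq-H}
H^\sigma=\tfrac12(\Pi^\sigma)^2+H^f,\qquad \Pi^\sigma=P-P^f+\phi(g^\sigma).
\end{equation}
By Fourier transformation, vectors in $\cH$ are also $\cF$-valued functions
of $P\in\RR^3$. We write $h\Psi$ for the function $P\mapsto h(P)\Psi_P$. The
fiber operators $H_P^\sigma$ and $\Pi_P^\sigma$ on $\cF$ are given by
\eqref{eq-H} with $P\in\RR^3$. For small $\alpha$, the Kato--Rellich theorem
shows that $H^\sigma$ and $H^\sigma_P$ are selfadjoint on the domains of the
operators with $\alpha=0$.

For $\sigma>0$ and a threshold $0<\kappa\le\Lambda$, the \emph{dressing
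operator} and the \emph{photon cloud} of \cite{CFP1} are
\begin{equation}
W_\sigma(v)=W(f_v^\sigma),\qquad \cW_\sigma(v,t)=W(e_tf^\sigma_v),\qquad
e_t(x,k)=\one_{\{|k|\le\kappa\}}\,e^{i(k\cdot x-|k|t)}.
\end{equation}
Put $\ell_\sigma=1+|\ln\sigma|$. For $|v|\le\frac34$ and every multi-index
$\mu$,
\begin{equation}\label{eq-fnorm}
\|\partial_v^\mu f_v^\sigma\|\le C_\mu\,\ell_\sigma^{1/2}.
\end{equation}
The helicity sum of $\overline{f_v^\sigma}f_w^\sigma$ is real at each $k$.
Hence, for $|v|,|w|\le\frac34$,
\begin{equation}\label{eq-Wlip}
\|(W_\sigma(v)-W_\sigma(w))\xi\|\le
C\ell_\sigma^{1/2}\,|v-w|\,\|(N+1)^{1/2}\xi\|.
\end{equation}

\subsection{Summary of contents}
The theorem is stated in Section \ref{sec-states}. In Section \ref{sec-norm},
we remove the cells and the cutoff from $\psi_{h,\kappa}(t)$ and find the
limiting norm. Convergence is proven in Section \ref{sec-conv}. The Appendix
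contains the spectral theory.

\section{Infraparticle scattering states}\label{sec-states}

\subsection{Spectral properties}
Let $\cS=\{P:|P|<\frac13\}$, $E_P^\sigma=\inf\operatorname{spec}H_P^\sigma$,
and $\delta=\frac1{16}$.

\begin{theorem}\label{thm-spec}
There is $\alpha_c>0$ such that the following holds for $\alpha<\alpha_c$,
uniformly in $P,P'\in\cS$ and $0<\sigma\le\Lambda$.
\begin{itemize}
\item[(S1)] $E_P^\sigma$ is a simple eigenvalue of $H_P^\sigma$, smooth in
$P$, and $|\nabla E_P^\sigma-P|\le C\alpha\le\frac16$. Its normalized
eigenvector $\Psi_P^\sigma$ lies in $\cF_\sigma$. The phase can be fixed so
that $\Phi_P^\sigma:=W_\sigma(\nabla E_P^\sigma)\Psi_P^\sigma$ satisfies
$\langle\Omega,\Phi_P^\sigma\rangle>0$.
\item[(S2)] There are $E\in C^1(\cS)$ and unit vectors $\Phi_P$ with
\[
|E_P^\sigma-E_P|\le C\sigma,\qquad
|\nabla E_P^\sigma-\nabla E_P|+\|\Phi_P^\sigma-\Phi_P\|\le C\sigma^\delta.
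\]
\item[(S3)] $|\nabla E_P^\sigma-\nabla E_{P'}^\sigma|
+\|\Phi_P^\sigma-\Phi_{P'}^\sigma\|\le C|P-P'|^\delta$.
\item[(S4)] $\langle\Psi_P^\sigma,(N+1)^n\Psi_P^\sigma\rangle
\le C_n\ell_\sigma^n$ for every $n\in\mathbb N$.
\end{itemize}
\end{theorem}

In \cite{CFP1}, $\Phi_P^\sigma$ is defined by normalizing the Riesz
projection of $\Omega$. This is the vector in (S1), up to an overall sign
that depends on the orientation of the contour. Properties (S1)--(S3), and
(S4) for $n=1$, are known from \cite{CFP2}. A reader who grants them needs
only Sections \ref{app-energy} and \ref{app-number} of the Appendix.

\subsection{The approximating vector}

\begin{hypothesis}\label{hyp}
We assume that $\alpha<\alpha_c$ and that $h\in C_0^1(\cS)$ is supported in a
finite union of cubes $\cR\subset\cS$, on which
$|\nabla E_P^\sigma|\ge\nu_{\min}>0$ uniformly in $\sigma$.
\end{hypothesis}

In \cite{CFP1}, the last condition is ensured by removing from $\cS$ a ball
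of radius $r_\alpha$ about the origin. By (S1),
$r_\alpha=\nu_{\min}+C\alpha$ is sufficient.

Let $\beta>1$, $0<\theta<1$, $\epsilon>0$, and $\sigma_t=t^{-\beta}$. At a
large time $t$, the region $\cR$ is divided into cubic cells of side
$2^{-n}\operatorname{diam}\cR$, where $n=\lfloor\epsilon\log_2t\rfloor$.
There are $\cO(t^{3\epsilon})$ cells, each of diameter $\cO(t^{-\epsilon})$.
Let $\one_j$ be the characteristic function of the $j$-th cell, and let $v_j$
be the value of $\nabla E^{\sigma_t}$ at its center. With $\hk=k/|k|$, define
\begin{gather}
\Sigma_v(k)=\frac{2\,(v-(v\cdot\hk)\hk)}{|k|^2(1-\hk\cdot v)},\\
\gamma_\sigma(v,w,t)=-\alpha\int_1^td\tau\int_{\sigma<|k|\le\tau^{-\theta}}
w\cdot\Sigma_v(k)\,\cos(k\cdot w\,\tau-|k|\tau)\,d^3k.\label{eq-gamma}
\end{gather}
The approximating vector of \cite{CFP1} is
\begin{equation}\label{eq-psi}
\psi_{h,\kappa}(t)=e^{iHt}\sum_j\cW_{\sigma_t}(v_j,t)\,
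e^{i\gamma_{\sigma_t}(v_j,\nabla E_P^{\sigma_t},t)}\,
e^{-iE_P^{\sigma_t}t}\,\one_jh\,\Psi^{\sigma_t}.
\end{equation}

\subsection{The main result}

\begin{theorem}\label{thm-main}
Under Main Assumption \ref{hyp}, let $\beta>1$, $0<\theta<1$, $\epsilon>0$
and $0<\kappa\le\Lambda$ be arbitrary. Then there are
$\psi_{h,\kappa}^{out}\in\cH$ and $\rho'>0$ such that, as $t\to+\infty$,
\[
\|\psi_{h,\kappa}(t)-\psi_{h,\kappa}^{out}\|=\cO(t^{-\rho'}),\qquad
\|\psi_{h,\kappa}^{out}\|^2=\int|h(P)|^2\,d^3P.
\]
The limit is independent of $\beta$ and $\epsilon$.
\end{theorem}

This contains Theorem III.2 of \cite{CFP1}, which asserts the convergence,
the rate and the norm identity for some choice of $\beta,\theta,\epsilon$.

\subsection{Strategy of the proof}
For $\sigma\ge0$, let $T_\sigma(t)$ be the operator on $\cH$ that acts at the
point $x$ as
\begin{equation}\label{eq-T}
\exp\Big(-i\int|f^\sigma_{x/t}|^2\,\im e_t\,dk\Big)\;
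W\big((e_t-1)f^\sigma_{x/t}\big)
\end{equation}
if $|x|<t$, and as the identity otherwise. It is \emph{unitary}. It is
defined also for $\sigma=0$, because
\begin{equation}\label{eq-soft}
|e_t(x,k)-1|\le2t|k|\qquad\text{for }|k|\le\kappa,\ |x|<t.
\end{equation}
For $\sigma>0$, \eqref{eq-weyl} shows that \eqref{eq-T} equals
$\cW_\sigma(x/t,t)\,W_\sigma(x/t)^*$. We compare \eqref{eq-psi} with
\begin{equation}\label{eq-Xi}
\Xi(t)=e^{iHt}\,T_0(t)\,e^{-iE_Pt}\,h_\infty\Phi,
\end{equation}
where $h_\infty$, defined in \eqref{eq-ht}, is $h$ times the limit of the
phase factor. The vector $\Xi(t)$ has norm $\|h\|_2$, and it involves neither
$\beta$ nor $\epsilon$.

We first show that $\psi_{h,\kappa}(t)-\Xi(t)\to0$ for all values of the
exponents. To prove that $\Xi(t)$ converges, we then use the same comparison
in the opposite direction, with convenient exponents, and with the cells and
the cutoff frozen during $[t,2t]$.

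\section{Removal of the cells and the limiting norm}\label{sec-norm}

In this section and the next, $t$ is large, $\sigma=\sigma_t$, and
$s\in[t,2t]$. We write $X\lesssim Y$ if $X\le C(\ln t)^C\,Y$. Constants may
depend on $h$ and on the fixed parameters, but not on $t$, $s$, $x$, $j$, or
the functions $\varphi$, $V$, $m$ below. The letter $\rho$ denotes a positive
exponent that may change from line to line.

An \emph{amplitude} is a measurable function $\varphi$ on $\RR^3$ with
$|\varphi|\le|h|$. We set
\[
u_s[\varphi]=e^{-iE_P^\sigma s}\varphi\Psi^\sigma
=e^{-iH^\sigma s}\varphi\Psi^\sigma,\qquad
\omega(\varphi)=t^{-\delta}+\sup_{|y|\le1/t}\|\varphi(\cdot-y)-\varphi\|_2.
\]
For $P\in\cR$, the velocity $\nabla E^\sigma_P$ lies in
$\cV=\{v:\nu_{\min}\le|v|\le\frac12\}$. Fix a smooth function
$0\le\zeta\le1$ that equals $1$ on $\cV$ and is supported in
$\{\frac12\nu_{\min}\le|v|\le\frac34\}$.

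\subsection{Replacing the velocity by $x/t$}
Let $m(x,k)$ be measurable and independent of the helicity, with $|m|\le1$.
We will take $m=e_s$, $m=1$ and $m=0$. Consider the operators on $\cF$
\[
F(v,x)=\zeta(v)\,W\big(m(x,\cdot)f_v^\sigma\big).
\]
We substitute a measurable function $V:\cR\to\cV$ of the total momentum for
$v$ in two cases. If $V=\sum_jv_j\one_j$, then
$F(V)u:=\sum_jF(v_j,x)\one_j(P)u$. If $m$ does not depend on $x$, then
$(F(V)u)(P):=F(V(P))u(P)$.

\begin{lemma}\label{lem-subst}
Let $u=u_s[\varphi]$, and suppose that $|V-\nabla E^\sigma|\le\eta$ on $\cR$.
In both cases,
\[
\|F(V)u-F(x/s,x)u\|\lesssim(\eta+\omega(\varphi))^{1/2}.
\]
\end{lemma}

\begin{proof}
Write $F(v,x)=\int\widehat F(q,x)e^{iq\cdot v}\,d^3q$. In both cases,
\begin{equation}\label{eq-fourier}
F(V)u-F(x/s,x)u=\int\widehat F(q,x)\,\Delta_q\,d^3q,\qquad
\Delta_q:=\big(e^{iq\cdot V(P)}-e^{iq\cdot x/s}\big)u.
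\end{equation}
We bound the two factors. The first bound and (S4) also show that the Fourier
integrals converge absolutely.

\smallskip
\noindent\emph{A. The operator $\widehat F$.}
The scalar products $\langle mf_v^\sigma,mf_w^\sigma\rangle$ are real.
Therefore the fields $\phi(im\,\partial_v^\mu f_v^\sigma)$ commute, and
$W(mf_v^\sigma)$ can be differentiated like an ordinary exponential. On
vectors with finitely many photons, a derivative of order $r$ equals
$W(mf_v^\sigma)$ times a polynomial of degree at most $r$ in these fields.
By \eqref{eq-Nbound} and \eqref{eq-fnorm},
$\|\partial_v^\mu F(v,x)(N+1)^{-3}\|\lesssim1$ for $|\mu|\le6$. Since $F$ has
compact support in $v$,
\begin{equation}\label{eq-Fhat}
\sup_x\|\widehat F(q,x)(N+1)^{-3}\|\lesssim(1+|q|)^{-6}.
\end{equation}

\smallskip
\noindent\emph{B. The vector $\Delta_q$.}
We claim that
\begin{equation}\label{eq-prop}
\|\Delta_q\|\lesssim(1+|q|)^2\,(\eta+\omega(\varphi)).
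\end{equation}
Put $y=q/s$. If $|y|\ge\dist(\supp h,\partial\cS)$, then
$\|\Delta_q\|\le2\|h\|_2\le C|q|/t$, which suffices. Otherwise all momenta
that occur lie in $\cS$, and
\[
(e^{iq\cdot x/s}u)(P)=\varphi(P-y)\,e^{-iE^\sigma_{P-y}s}\,\Psi^\sigma_{P-y}.
\]
We remove the shift from each of the three factors:
\begin{gather*}
\|\varphi(\cdot-y)-\varphi\|_2\le(1+|q|)\,\omega(\varphi),\\
|s(E_P^\sigma-E^\sigma_{P-y})-q\cdot V(P)|\le|q|\,(\eta+C|y|^\delta),\\
\|\Psi^\sigma_{P-y}-\Psi^\sigma_P\|\le\|\Phi^\sigma_{P-y}-\Phi^\sigma_P\|
+\|(W_\sigma(\nabla E^\sigma_P)-W_\sigma(\nabla E^\sigma_{P-y}))
\Psi^\sigma_P\|\lesssim|y|^\delta.
\end{gather*}
The first line follows by dividing $y$ into at most $1+|q|$ steps of length
at most $1/t$. The second follows from (S3), and the third from (S3), (S4)
and \eqref{eq-Wlip}. Since $|y|^\delta\le(1+|q|)t^{-\delta}$, this proves
\eqref{eq-prop}.

The operator $N$ commutes with $x$ and with $P$. Thus (S4) gives
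$\|(N+1)^6\Delta_q\|\lesssim1$, and the Schwarz inequality yields
\[
\|(N+1)^3\Delta_q\|\le\|\Delta_q\|^{1/2}\|(N+1)^6\Delta_q\|^{1/2}
\lesssim(1+|q|)\,(\eta+\omega(\varphi))^{1/2}.
\]
Insert this bound and \eqref{eq-Fhat} into \eqref{eq-fourier}, and note that
$(1+|q|)^{-5}$ is integrable.
\end{proof}

The number of cells does not enter this estimate. The partition appears only
through the unitary operator $e^{iq\cdot V(P)}$.

\subsection{Removing the partition and the infrared cutoff}
With the cells and velocities of time $t$, define
\begin{equation}
\Theta_{t,s}[\varphi]=\sum_j\cW_\sigma(v_j,s)\,u_s[\one_j\varphi].
\end{equation}

\begin{proposition}\label{prop-comp}
For every amplitude $\varphi$ and all $s\in[t,2t]$,
\[
\big\|\Theta_{t,s}[\varphi]-T_0(s)\,e^{-iE_Ps}\varphi\Phi\big\|\lesssim
(t^{-\epsilon\delta}+\omega(\varphi))^{1/2}+t^{1-\beta}.
\]
\end{proposition}

\begin{proof}
Let $u=u_s[\varphi]$ and $w=\zeta(x/s)W_\sigma(x/s)u$, so that
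$T_\sigma(s)w=\zeta(x/s)\cW_\sigma(x/s,s)u$. We apply Lemma \ref{lem-subst}
twice. First take $m=e_s$ and $V=\sum_jv_j\one_j$, for which (S3) allows
$\eta=Ct^{-\epsilon\delta}$. Then take $m=1$ and $V=\nabla E^\sigma$. This
gives
\begin{align*}
\|\Theta_{t,s}[\varphi]-T_\sigma(s)w\|
&\lesssim(t^{-\epsilon\delta}+\omega(\varphi))^{1/2},\\
\|w-e^{-iE_P^\sigma s}\varphi\Phi^\sigma\|&\lesssim\omega(\varphi)^{1/2}.
\end{align*}
The operator $T_\sigma(s)^*T_0(s)$ is given by \eqref{eq-T}, at time $s$,
with $f^0-f^\sigma$ in place of $f^\sigma$. On the support of $w$, its phase
and the norm of the argument of its Weyl operator are $\cO(\sigma t)$, by
\eqref{eq-soft}. It acts only on the modes $|k|\le\sigma$, in which $w(x)$ is
the vacuum. Hence
\[
\|T_\sigma(s)w-T_0(s)w\|\le C\sigma t=Ct^{1-\beta}.
\]
Finally, (S2) gives
$\|e^{-iE_P^\sigma s}\varphi\Phi^\sigma-e^{-iE_Ps}\varphi\Phi\|
\le C(\sigma t+\sigma^\delta)$, and $\sigma^\delta\le\omega(\varphi)^{1/2}$.
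As $T_0(s)$ is unitary, the four estimates prove the claim.
\end{proof}

\subsection{The phase and the limiting norm}
Let $|v|,|w|\le\frac12$ and $a=1-\hk\cdot w\in[\frac12,\frac32]$. The radial
integration in \eqref{eq-gamma} gives
\[
\gamma_\sigma(v,w,t)=-\alpha\int_{S^2}d\hk\;\frac{w\cdot\Sigma_v(\hk)}{a}
\int_1^t\frac{\sin(a\tau^{1-\theta})-\sin(a\sigma\tau)}{\tau}\,d\tau.
\]
The second sine contributes $\cO(\sigma t)$. In the first, substitute
$r=a\tau^{1-\theta}$ and use $|\int_R^\infty r^{-1}\sin r\,dr|\le2/R$. We
find $\gamma_\sigma(v,w,t)=\gamma_\infty(v,w)+\cO(t^{\theta-1}+t^{1-\beta})$,
where
\[
\gamma_\infty(v,w)=-\frac{\alpha}{1-\theta}\int_{S^2}d\hk\;
\frac{w\cdot\Sigma_v(\hk)}{a}\int_a^\infty\frac{\sin r}{r}\,dr
\]
is smooth in $(v,w)$. Define the amplitudes
\begin{equation}\label{eq-ht}
h_t=\sum_je^{i\gamma_\sigma(v_j,\nabla E^\sigma,t)}\,\one_jh,\qquad
h_\infty=e^{i\gamma_\infty(\nabla E,\nabla E)}\,h.
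\end{equation}
By (S2) and (S3), $\|h_t-h_\infty\|_2\le Ct^{-\rho}$, and $h_\infty$ is
H\"older continuous with exponent $\delta$. Consequently,
\begin{equation}\label{eq-omega}
\omega(h_\infty)\le Ct^{-\delta},\qquad
\omega(h_t)\le\omega(h_\infty)+2\|h_t-h_\infty\|_2\le Ct^{-\rho}.
\end{equation}
Since $\psi_{h,\kappa}(t)=e^{iHt}\Theta_{t,t}[h_t]$, Proposition
\ref{prop-comp} implies that
\begin{equation}\label{eq-psiXi}
\|\psi_{h,\kappa}(t)-\Xi(t)\|\le Ct^{-\rho}.
\end{equation}
In particular, $\|\psi_{h,\kappa}(t)\|\to\|h\|_2$.

\section{Convergence of the approximating vectors}\label{sec-conv}

It remains to prove that $\Xi(t)$ converges at a power rate. This vector does
not depend on $\beta$ or $\epsilon$, so we are free to work with
\[
\beta=2,\qquad\epsilon=\delta/24.
\]

\subsection{The classical field of a cloud}
Fix $v\in\cV$. The cloud commutes with the electron momentum $P-P^f$, and it
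preserves the domain of $H$. By \eqref{eq-weyl},
\begin{equation}\label{eq-shift}
\cW_\sigma(v,s)^*\,\Pi^0\,\cW_\sigma(v,s)=\Pi^0+\Acl(s,x),
\end{equation}
where $\Acl$ is the divergence-free vector field
\[
\Acl(s,x)=2\re\langle g^0,e_sf_v^\sigma\rangle
=\alpha\int_{\sigma<|k|\le\kappa}\Sigma_v(k)\cos(k\cdot x-|k|s)\,d^3k.
\]

\begin{lemma}\label{lem-field}
With $\chi(x)=1-\zeta(x/s)$, and uniformly in $v\in\cV$,
\begin{equation}\label{eq-Acl-bound}
|\Acl(s,x)|\lesssim t^{-2}+t^{-1}\chi(x).
\end{equation}
\end{lemma}

\begin{proof}
Extending the integral to $|k|\le\sigma$ costs $\cO(\sigma)=\cO(t^{-2})$. In
polar coordinates with axis $x$, we get
\[
\Acl(s,x)=\alpha\int_{-1}^1S(z)\,
\frac{\sin(\kappa(s-z|x|))}{s-z|x|}\,dz+\cO(t^{-2}).
\]
Here $z$ is the cosine of the polar angle, and $S(z)$ is the integral of
$\Sigma_v(\hk)$ over the azimuth. The function $S$ is uniformly bounded and
uniformly Lipschitz in the polar angle. So its total variation is uniformly
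bounded.

For $|x|\le s/2$, the integral is $\cO(1/s)$. For $|x|>s/2$, it is at most
\[
\frac{C}{|x|}\int_{|r|\le3|x|}\min(\kappa,|r|^{-1})\,dr\le C\,\frac{\ln s}{s}.
\]
This proves the claim if $x/s\notin\supp\zeta$, since $\chi(x)=1$ there. If
$x/s\in\supp\zeta$, the supremum and the total variation of $S(z)/(s-z|x|)$
are $\cO(1/s)$. An integration by parts in $z$ then gains a factor
$1/(\kappa|x|)=\cO(1/s)$.
\end{proof}

\subsection{Cook's argument on a dyadic interval}

\begin{lemma}\label{lem-cook}
For every amplitude $\varphi$, and uniformly in $v\in\cV$,
\[
\Big\|\frac{d}{ds}\,e^{iHs}\,\cW_\sigma(v,s)\,u_s[\varphi]\Big\|
\lesssim t^{-1}\omega(\varphi)^{1/4}.
\]
\end{lemma}

\begin{proof}
Let $u=u_s[\varphi]$ and $Z=\Acl+\phi(g^0-g^\sigma)$. By transversality,
$\Pi^\sigma\cdot Z=Z\cdot\Pi^\sigma$. Using
$\cW_\sigma(v,s)=e^{-iH^fs}\cW_\sigma(v,0)e^{iH^fs}$ and \eqref{eq-shift}, we
find that the derivative equals
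\[
\tfrac i2\,e^{iHs}\cW_\sigma(v,s)\big((\Pi^\sigma+Z)^2-(\Pi^\sigma)^2\big)u
=i\,e^{iHs}\cW_\sigma(v,s)\big(Z\cdot\Pi^\sigma+\tfrac12Z^2\big)u.
\]
We have $\|H^\sigma u\|\le C$, and hence $\|\Pi^\sigma u\|\le C$. The vectors
$u$ and $\Pi^\sigma u$ have no photons with $|k|\le\sigma$, and
$\|g^0-g^\sigma\|\le C\sigma$. By Lemma \ref{lem-field}, the norm of the
derivative is therefore
\[
\lesssim t^{-2}+t^{-1}\|\chi\,\Pi^\sigma u\|.
\]
Since $[\Pi^\sigma,\chi^2]=\cO(1/t)$, and $H^f\ge0$ commutes with $\chi$,
\[
\|\chi\,\Pi^\sigma u\|^2\le2\re\langle\chi^2u,H^\sigma u\rangle+C/t
\le C\|\chi u\|+C/t.
\]
Lemma \ref{lem-subst}, with $m=0$ and $V=\nabla E^\sigma$, states that
$\|\chi u\|\lesssim\omega(\varphi)^{1/2}$. The claim follows, because
$\omega(\varphi)\ge t^{-\delta}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-main}}
A translation by $|y|\le1/t$ changes a cell by a set of measure $\cO(1/t)$.
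With \eqref{eq-omega}, this gives
$\omega(\one_jh_\infty)\le\omega(h_\infty)+Ct^{-1/2}\le Ct^{-\delta}$. Apply
Lemma \ref{lem-cook} with $v=v_j$ and $\varphi=\one_jh_\infty$, integrate in
time, and sum over the cells. For $s\in[t,2t]$, we obtain
\[
\big\|e^{iHs}\Theta_{t,s}[h_\infty]-e^{iHt}\Theta_{t,t}[h_\infty]\big\|
\lesssim t^{3\epsilon-\delta/4}=t^{-\delta/8}.
\]
By Proposition \ref{prop-comp}, these two vectors differ from $\Xi(s)$ and
$\Xi(t)$, respectively, by $\cO(t^{-\rho})$. Thus
\[
\sup_{t\le s\le2t}\|\Xi(s)-\Xi(t)\|\le Ct^{-\rho}.
\]
Summation over the intervals $[2^nt,2^{n+1}t]$ shows that $\Xi(t)$ converges
at the rate $t^{-\rho}$. Its limit $\psi_{h,\kappa}^{out}$ has norm
$\|h\|_2$ and is independent of $\beta$ and $\epsilon$. The theorem now
follows from \eqref{eq-psiXi}, which holds for all values of the exponents.
\qed

\appendix
\section{Proof of Theorem \ref{thm-spec}}

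Here $P\in\cS$, $0<\sigma<2\Lambda$, and $\alpha$ is small. Constants are
independent of $P$, $\sigma$ and $\alpha$.

\subsection{Energy bounds}\label{app-energy}
For $Q\in\RR^3$, let $E^\sigma_Q$ denote the bottom of the spectrum of
$H_Q^\sigma$ restricted to $\cF_\sigma$. We will see that this agrees with the
earlier definition on $\cS$. The trial vector $\Omega$ gives
$E_Q^\sigma\le\frac12Q^2+C\alpha$. For $|v|\le\frac34$, use
$\frac12\Pi^2\ge v\cdot\Pi-\frac12v^2$ and complete the square in the field:
\begin{equation}\label{eq-lower}
H_Q^\sigma\ge v\cdot Q-\tfrac12v^2+(H^f-v\cdot P^f)+\phi(v\cdot g^\sigma)
\ge v\cdot Q-\tfrac12v^2-C\alpha.
\end{equation}
With $v=Q$, we get $|E_Q^\sigma-\frac12Q^2|\le C\alpha$ for $|Q|\le\frac34$.
The function $E_Q^\sigma-\frac12Q^2$ is concave, being an infimum of affine
functions. It is therefore Lipschitz on $\{|Q|\le\frac12\}$, with constant
$C\alpha$. This gives $|\nabla E_P^\sigma-P|\le C\alpha$ wherever the
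gradient exists. It also gives
\begin{equation}\label{eq-cone}
E^\sigma_{P-k}\ge E_P^\sigma-\tfrac12|k|
\end{equation}
for $|k|\le\frac16$. For $|k|>\frac16$, \eqref{eq-cone} follows from
\eqref{eq-lower} with $v=P$ and $Q=P-k$.

On states with photons $k_1,\dots,k_n$ in $\{|k|\le\sigma\}$, the operator
$H_P^\sigma$ acts as $H^\sigma_{P-\sum k_i}|_{\cF_\sigma}+\sum|k_i|$. Hence,
on all of $\cF$,
\begin{equation}\label{eq-softgap}
H_P^\sigma-E_P^\sigma\ge\tfrac12\int_{|k|\le\sigma}|k|\,b_k^*b_k\,dk.
\end{equation}
So the two definitions of $E_P^\sigma$ agree, and every ground state lies in
$\cF_\sigma$.

\subsection{Moments of the photon number}\label{app-number}
We prove (S4) for any normalized ground state $\Psi$ of $H_P^\sigma$. For a
set $I$ of $n\ge1$ indices, let $\Psi_I=\prod_{i\in I}b_{k_i}\Psi$,
$k_I=\sum_{i\in I}k_i$ and $\lambda_I=\sum_{i\in I}|k_i|$. Put
$\Psi_\emptyset=\Psi$. By \eqref{eq-cone},
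\[
M_I:=H^\sigma_{P-k_I}+\lambda_I-E_P^\sigma\ge\tfrac12\lambda_I
\qquad\text{on }\cF_\sigma.
\]
Since $b_k\Pi^\sigma_Q=\Pi^\sigma_{Q-k}b_k+g^\sigma(k)$ and
$k\cdot g^\sigma(k)=0$, the eigenvalue equation gives
\begin{equation}\label{eq-pull}
M_I\Psi_I=-\sum_ig^\sigma(k_i)\cdot\Pi^\sigma_{P-k_I}\Psi_{I\setminus i}
-\sum_{i<j}g^\sigma(k_i)\cdot g^\sigma(k_j)\,\Psi_{I\setminus\{i,j\}}
\end{equation}
for almost all momenta. Initially this identity holds when tested against
finite-photon vectors with compactly supported wave functions. These form a
core for $M_I$. It follows inductively that $\Psi_I$ is in the domain of
$M_I$, hence of $H^f$, so that one more $b_k$ may be applied.

By induction, $\Psi_I=0$ unless $\sigma<|k_i|\le\Lambda$ for all $i$. In that
region, $(\Pi^\sigma_{P-k_I})^2\le2M_I+C$ implies
$\|M_I^{-1}\|+\|M_I^{-1}\Pi^\sigma_{P-k_I}\|\le C_n/\lambda_I$. Another
induction in \eqref{eq-pull} gives
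$\|\Psi_I\|\le C_n\prod_i|k_i|^{-3/2}$. Therefore
\[
\langle\Psi,N(N-1)\cdots(N-n+1)\Psi\rangle
=\int\|\Psi_I\|^2\,dk_1\cdots dk_n\le C_n\ell_\sigma^n,
\]
which proves (S4).

\subsection{Lowering the cutoff by one step}
Suppose that $E=E_P^\sigma$ is an isolated simple eigenvalue of
$H_P^\sigma|_{\cF_\sigma}$, with unit eigenvector $\Psi$. By analytic
perturbation theory, $E^\sigma$ is smooth near $P$, and
$v:=\nabla E_P^\sigma=\langle\Psi,\Pi_P^\sigma\Psi\rangle$. Put
$\Gamma=\Pi_P^\sigma-v$. The components of $\Gamma\Psi$ are orthogonal to
$\Psi$, and $\|\Gamma\Psi\|\le C$. Define
\[
D_\sigma=1+\|(H_P^\sigma-E)^{-1/2}\,\Gamma\Psi\|.
\]

\begin{lemma}\label{lem-step}
Suppose that the gap above $E$ on $\cF_\sigma$ is at least $\sigma/4$. Let
$\sigma/2\le\sigma'<\sigma$ and $f=f_v^{\sigma'}-f_v^\sigma$. Then
$E_P^{\sigma'}$ is a simple eigenvalue on $\cF_{\sigma'}$, with gap at least
$\sigma/8$. For a suitable unit eigenvector $\Psi'$, and with
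$v'=\nabla E_P^{\sigma'}$,
\begin{gather}
|E_P^{\sigma'}-E|\le C\sigma,\qquad
D_{\sigma'}\le(1+C\sqrt\alpha)\,D_\sigma,\label{eq-step1}\\
|v'-v|+\|W(f)\Psi'-\Psi\|\le C\sqrt{\alpha\sigma}\,D_\sigma.\label{eq-step2}
\end{gather}
\end{lemma}

\begin{proof}
We work on $\cF_{\sigma'}$, and write $D=D_\sigma$.

\smallskip
\noindent\emph{A. Dressing the new modes.}
By \eqref{eq-weyl}, $W(f)\Pi_P^{\sigma'}W(f)^*=\Pi_P^\sigma+B$, where
\[
B=\phi(G)+c,\qquad G=g^{\sigma'}-g^\sigma+kf,\qquad
\|G\|+|c|\le C\sqrt\alpha\,\sigma,
\]
and $c\in\RR^3$. The definition of $f$ gives $v\cdot G=|k|f$. Hence
$W(f)H^fW(f)^*=H^f-v\cdot B+c_0$, with a constant $c_0=\cO(\alpha\sigma)$.
Altogether,
\[
W(f)H_P^{\sigma'}W(f)^*=H_P^\sigma+Y+c_0,\qquad
Y=\tfrac12(\Gamma\cdot B+B\cdot\Gamma+B^2).
\]

\smallskip
\noindent\emph{B. Size of the perturbation.}
Let $L=H_P^\sigma-E+\sigma|\Psi\rangle\langle\Psi|$, and let $N'$ count the
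photons in the shell $\sigma'<|k|\le\sigma$. The gap assumption and
\eqref{eq-softgap} give $L\ge\sigma/4$ and $L\ge\sigma N'/4$. Also,
$\Gamma^2\le4L+C$. Thus
\begin{equation}\label{eq-rel}
\|\Gamma L^{-1/2}\|\le C\sigma^{-1/2},\qquad
\|BL^{-1/2}\|\le C\sqrt{\alpha\sigma},\qquad
\pm Y\le C\sqrt\alpha\,L,
\end{equation}
and $D\le C\sigma^{-1/2}$. On the vector $\Psi$ we have the sharper bound
\begin{equation}\label{eq-YPsi}
\|L^{-1/2}Y\Psi\|\le C\sqrt\alpha\,\sigma D.
\end{equation}
To see this, write
\[
Y\Psi=b^*(G)\cdot\Gamma\Psi+c\cdot\Gamma\Psi
-\tfrac12b^*(k\cdot G)\Psi+\tfrac12B^2\Psi.
\]
The last two terms have norm $\cO(\sqrt\alpha\,\sigma^2)$. The second
satisfies the bound by the definition of $D$. The first contains exactly one
photon $k$ in the shell. On such states, $L$ acts as
$M_k=(H^\sigma_{P-k}+|k|-E)|_{\cF_\sigma}\ge|k|/2$. Since $H_P^\sigma$ is
quadratic in $P$,
\[
H_P^\sigma-E=2M_k-M_{2k}+k^2\le2M_k+k^2\qquad\text{on }\cF_\sigma.
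\]
So $L|_{\cF_\sigma}\le CM_k$ for $k$ in the shell, and therefore
$\|M_k^{-1/2}\Gamma\Psi\|\le CD$. The first term thus contributes at most
$C\|G\|D$, which proves \eqref{eq-YPsi}.

\smallskip
\noindent\emph{C. The new ground state.}
Let $K=H_P^\sigma-E+Y$. By \eqref{eq-rel}, $K\ge-C\sqrt\alpha\,\sigma$ and
$\langle\Psi,K\Psi\rangle\le C\sqrt\alpha\,\sigma$, while
$K\ge(1-C\sqrt\alpha)\sigma/4$ as a form on $\Psi^\perp$. By the min-max
principle, $K$ has a simple lowest eigenvalue $e_0=\cO(\sqrt\alpha\,\sigma)$,
with gap at least $\sigma/8$. This gives the first bound in
\eqref{eq-step1}, and
\begin{equation}\label{eq-KL}
K-e_0\ge(1-C\sqrt\alpha)L-\sigma|\Psi\rangle\langle\Psi|.
\end{equation}
The eigenvector is not orthogonal to $\Psi$, so we can write it as $\Psi+\xi$
with $\xi\perp\Psi$. Then
$\langle\xi,(K-e_0)\xi\rangle=-\langle\xi,Y\Psi\rangle$. By \eqref{eq-KL} and
\eqref{eq-YPsi}, $\|L^{1/2}\xi\|\le C\sqrt\alpha\,\sigma D$. Put
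$r=\Gamma\xi+B(\Psi+\xi)$. From \eqref{eq-rel} we obtain
\begin{equation}\label{eq-xi}
(\Gamma+B)(\Psi+\xi)=\Gamma\Psi+r,\qquad
\|\xi\|+\|r\|\le C\sqrt{\alpha\sigma}\,D\le C\sqrt\alpha.
\end{equation}
This proves \eqref{eq-step2}, because we may take
\[
W(f)\Psi'=\frac{\Psi+\xi}{\|\Psi+\xi\|},\qquad\text{and then}\qquad
v'-v=\frac{\langle\Psi+\xi,\Gamma\Psi+r\rangle}{\|\Psi+\xi\|^2}.
\]

\smallskip
\noindent\emph{D. The new value of $D$.}
By duality, $D_{\sigma'}-1$ is the supremum of
\[
\frac{|\sum_i\langle\eta_i,\Gamma_i\Psi+r_i\rangle|}{\|\Psi+\xi\|}
\]
over triples $\eta_i\perp\Psi+\xi$ with
$\sum_i\langle\eta_i,(K-e_0)\eta_i\rangle\le1$. For such vectors,
$|\langle\Psi,\eta_i\rangle|\le\|\xi\|\,\|\eta_i\|$. So \eqref{eq-KL} and
\eqref{eq-xi} give $\sum_i\langle\eta_i,L\eta_i\rangle\le1+C\sqrt\alpha$.
Hence
\[
D_{\sigma'}-1\le(1+C\sqrt\alpha)\,\|L^{-1/2}(\Gamma\Psi+r)\|
\le(1+C\sqrt\alpha)(D-1+C\sqrt\alpha\,D).
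\]
This is the second bound in \eqref{eq-step1}.
\end{proof}

\subsection{Iteration and H\"older continuity}
For $\Lambda\le\sigma<2\Lambda$ there is no interaction, and
$H_P^\sigma-\frac12P^2\ge\frac23H^f$. The hypothesis of Lemma \ref{lem-step}
then holds, with $\Psi=\Omega$ and $D_\sigma=1$. Every smaller cutoff is
reached from this range by repeated halving, and halving reproduces the
hypothesis. So it holds for all $\sigma$. Take $\alpha$ so small that the
factor in \eqref{eq-step1} is at most $2^{1/6}$. Then
$D_\sigma\le C\sigma^{-1/6}$.

For unit vectors, let $d(\Phi,\Phi')=\min_{|z|=1}\|\Phi'-z\Phi\|$. In the
notation of the lemma,
\[
W_{\sigma'}(v')\Psi'-W_\sigma(v)\Psi
=\big(W_{\sigma'}(v')-W_{\sigma'}(v)\big)\Psi'
+W_\sigma(v)\big(W(f)\Psi'-\Psi\big).
\]
Hence \eqref{eq-step2}, \eqref{eq-Wlip} and (S4) give, for
$\sigma/2\le\sigma'<\sigma$,
\begin{equation}\label{eq-sum}
|\nabla E_P^{\sigma'}-\nabla E_P^\sigma|+d(\Phi_P^\sigma,\Phi_P^{\sigma'})
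\le C\sqrt\alpha\,\ell_\sigma\,\sigma^{1/3}\le C\sqrt\alpha\,\sigma^{1/4}.
\end{equation}
Summing over the halvings, we find
$d(\Omega,\Phi_P^\sigma)\le C\sqrt\alpha\le\frac12$. We may thus fix the
phase so that $\langle\Omega,\Phi_P^\sigma\rangle\ge\frac12$. This completes
the proof of (S1).

For two vectors with this phase convention,
$\|\Phi-\Phi'\|\le5\,d(\Phi,\Phi')$. Indeed, comparing their vacuum components
shows that the minimizing $z$ satisfies $|z-1|\le4\,d(\Phi,\Phi')$. Summation
of \eqref{eq-sum} and of the first bound in \eqref{eq-step1} now proves (S2),
with the exponent $\frac14$ in place of $\delta$.

Finally, perturbation theory in $P$ gives
\[
\partial_i\Psi=-(H_P^\sigma-E)^{-1}\Gamma_i\Psi,\qquad
\partial_i\partial_jE=\delta_{ij}
-2\re\langle\Gamma_i\Psi,(H_P^\sigma-E)^{-1}\Gamma_j\Psi\rangle,
\]
the first formula up to a change of phase. Both expressions are
$\cO(1/\sigma)$. By \eqref{eq-Wlip} and (S4), $\nabla E_P^\sigma$ and
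$\Phi_P^\sigma$ are therefore Lipschitz on $\cS$, with constant
$C\ell_\sigma/\sigma\le C\sigma^{-2}$. Given $P\ne P'$, put
$\tau=\Lambda|P-P'|^{1/4}$. If $\sigma\ge\tau$, use this Lipschitz bound. If
$\sigma<\tau$, first pass to the cutoff $\tau$, at the cost $C\tau^{1/4}$. In
both cases, the left side of (S3) is at most
\[
C\big(\tau^{1/4}+\tau^{-2}|P-P'|\big)\le C|P-P'|^{1/16}.
\]
This proves (S3), and with it Theorem \ref{thm-spec}. \qed

\end{document}
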